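\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathrm{R}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ZZ}{Zer}
\DeclareMathOperator{\RR}{Reali}
\DeclareMathOperator{\sign}{sign}
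\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\head}[1]{\par\smallskip\noindent\textsc{#1.}\ }
\newcommand{\field}[1]{\par\noindent\textbf{#1:}\ }

\begin{document}

\title[Euler-Poincar\'e characteristic under permutation groups]
{Computing the Euler-Poincar\'e characteristic of symmetric semi-algebraic sets
in every degree and for every permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\R$ be a real closed field and let $G$ be any group of permutations of $k$
variables. We give a deterministic algorithm computing the generalized
Euler-Poincar\'e characteristic of a real variety defined by a $G$-invariant
polynomial of degree $d$, and that of its orbit space. Its complexity is
polynomial in the number of orbits of $G$ on $\{1,\ldots,8d\}^k$. For the full
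symmetric group this is polynomial in the length $\binom{k+d}{d}$ of the dense
input, with no restriction on the degree. For $d$ proportional to $k$ it lowers
the bound $k^{O(k)}$ of Basu and Riener to $2^{O(k)}$, which is optimal under the
exponential time hypothesis. Semi-algebraic sets defined by $s$ invariant
polynomials of transcendence degree $\rho$ cost a further factor
$\binom{s+\rho}{\rho}s^{O(1)}$. For the full symmetric group and fixed $d$, a
second algorithm brings the exponent of $k$ down to $2\lfloor d/2\rfloor$, and to
$\lfloor d/2\rfloor-1$ for the orbit space.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\R$ is a real closed field and $\D\subset\R$ is an ordered domain.
The Euler-Poincar\'e characteristic of a semi-algebraic subset of $\R^k$ can be
read off from a cylindrical decomposition, at doubly exponential cost \cite{SS}.
Singly exponential algorithms were found by Basu \cite{Basu} for closed sets, and
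by Basu, Pollack and Roy \cite{BPR05} for realizations of sign conditions. Since
the problem includes counting the solutions of a polynomial system, it is
$\#\mathbf{P}$-hard, and much faster algorithms can only be expected for inputs
with additional structure.

Symmetry is one such structure. Building on the degree principle
\cite{Timofte,Riener}, Basu and Riener \cite{BR17} treated polynomials of degree
$d$ that are symmetric in each of $\omega$ blocks of variables, of sizes
$k_1,\ldots,k_\omega$. They compute the generalized Euler-Poincar\'e
characteristic of the zero set, and of its orbit space, with complexity
\begin{equation}\label{eqn:BR}
(\omega kd)^{O(D)},\qquad D=\sum_{i=1}^\omega\min(k_i,2d).
\end{equation}
Their bound for sets defined by $s$ such polynomials is larger: for one block and
large $k$, the exponent of $k$ is of order $d^2\log(sd)$. For one block, they
later computed the Betti numbers of the orbit space of a closed set with
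complexity $(skd)^{2^{O(d)}}$ \cite{BR18}, and the first $\ell$ Betti numbers of
the set itself with complexity $(skd)^{2^{O(d+\ell)}}$ \cite{BR22}. These results
are aimed at fixed $d$. For growing $d$, there are probabilistic algorithms that
compute critical points of symmetric systems \cite{FLSSV} and decide emptiness of
smooth symmetric varieties \cite{LRSSV}. For a bounded number of equations their
cost is polynomial in $\binom{k+d}{d}$. See \cite{RV} for a survey.

In this article the degree is unrestricted, the group is an arbitrary permutation
group, and the sets may be singular and unbounded. We begin with some notation.

\begin{notation}
We write $[m]=\{1,\ldots,m\}$. For a finite set
$\cP\subset\R[X_1,\ldots,X_k]$, its set of common zeros is $\ZZ(\cP,\R^k)$. A
\emph{sign condition} is an element $\sigma\in\{0,1,-1\}^{\cP}$, and its
\emph{realization} is
\[
\RR(\sigma)=\{x\in\R^k\mid \sign P(x)=\sigma(P)\text{ for all }P\in\cP\}.
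\]
A \emph{$\cP$-semi-algebraic set} is a union of such realizations.
\end{notation}

\begin{definition}
The \emph{generalized Euler-Poincar\'e characteristic} of a semi-algebraic set
$S$ is $\chi(S)=\sum_c(-1)^{\dim c}$, where $c$ runs over the cells of any cell
decomposition of $S$ \cite[Chapter 4]{Dries}. If $S\subset\R^k$ is stable under a
subgroup $G\subset\Sym_k$, then the orbit space $S/G$ is semi-algebraic and we
put $\chi_G(S)=\chi(S/G)$.
\end{definition}

\begin{notation}
For $G\subset\Sym_k$, let $N_G(m)$ be the number of orbits of $G$ on $[m]^k$.
Thus $N_G(m)\geq\binom{k+m-1}{k}$, with equality for $G=\Sym_k$.
\end{notation}

The \emph{complexity} of an algorithm is the number of arithmetic operations and
comparisons in $\D$, plus the number of operations on indices and permutations.
Polynomials are given by their coefficients, and groups by at most $k^2$
generators. We always assume $d\geq2$. Implied constants are absolute unless a
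parameter is said to be fixed.

\subsection{Main results}

\begin{theorem}\label{thm:algebraic}
There is a deterministic algorithm that takes as input
\begin{enumerate}
\item a subgroup $G\subset\Sym_k$,
\item a $G$-invariant polynomial $P\in\D[X_1,\ldots,X_k]$ of degree at most $d$,
\end{enumerate}
and computes $\chi(\ZZ(P,\R^k))$ and $\chi_G(\ZZ(P,\R^k))$ with complexity
$N_G(8d)^{O(1)}$.
\end{theorem}

The orbit count is a natural measure of the problem. The polynomial
$\sum_i\prod_{a=1}^m(X_i-a)^2$ has degree $2m$, and its zero set has
$\chi_G=N_G(m)$.

\begin{theorem}\label{thm:sa}
There is a deterministic algorithm that takes as input
\begin{enumerate}
\item a subgroup $G\subset\Sym_k$,
\item a set $\cP=\{P_1,\ldots,P_s\}\subset\D[X_1,\ldots,X_k]$ of $G$-invariant
polynomials of degree at most $d$,
\end{enumerate}
and lists the non-zero numbers among $\chi(\RR(\sigma))$ and
$\chi_G(\RR(\sigma))$, $\sigma\in\{0,1,-1\}^{\cP}$, each with its sign condition.
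Its complexity is
\[
\binom{s+\rho}{\rho}\bigl(s\,N_G(8d)\bigr)^{O(1)},
\]
where $\rho$ is the transcendence degree of $\R(P_1,\ldots,P_s)$ over $\R$.
\end{theorem}

Adding up entries of the list gives $\chi(S)$ and $\chi_G(S)$ for any
$\cP$-semi-algebraic set $S$. If $\D=\Z$ and the coefficients have at most $\tau$
bits, then in both theorems the bit complexity is the stated bound times
$\tau^{O(1)}$. In the setting of \cite{BR17} we obtain the following.

\begin{corollary}\label{cor:young}
Let $G=\Sym_{k_1}\times\cdots\times\Sym_{k_\omega}$, and put
$\beta=\prod_i\binom{k_i+d}{d}$ and $D'=\sum_i\min(k_i,d)$. The complexities in
Theorems \ref{thm:algebraic} and \ref{thm:sa} are at most
\[
\beta^{O(1)}\qquad\text{and}\qquad\binom{s+D'}{D'}(s\beta)^{O(1)}.
\]
In particular, for fixed $\omega$ and $s=O(k+d)$, both are polynomial in
$\binom{k+d}{d}$, uniformly in $k$ and $d$.
\end{corollary}

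\begin{remark}
Since $\beta\leq(k+d)^{D'}$, Corollary \ref{cor:young} contains \eqref{eqn:BR},
and it extends that bound to semi-algebraic sets at the price of a factor
$(s+1)^{D'+O(1)}$. For varieties and one block, the gain occurs when $\log d$ is
close to $\log k$. For instance, if $d=k$ then \eqref{eqn:BR} is $k^{O(k)}$, the
same as without symmetry, while $\beta^{O(1)}=2^{O(k)}$. Other groups give
intermediate complexities. For the wreath product $\Sym_n\wr\Sym_n$ acting on
$k=n^2$ variables, and fixed $d$, Theorem \ref{thm:algebraic} gives
$2^{O(\sqrt k\log k)}$.
\end{remark}

Because the group is arbitrary, the hypothesis that each polynomial be invariant
can be relaxed as well.

\begin{corollary}\label{cor:permuted}
Let $\cP\subset\D[X_1,\ldots,X_k]$ be a finite set of polynomials of degree at
most $d$ that is stable under $G$. The values of $\chi$ and $\chi_G$ on the sets
$G\cdot\RR(\sigma)$, for all orbits of sign conditions $\sigma$, can be computed
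with complexity polynomial in the number of orbits of $G$ on
$[m]^k\times[3m^2]^{\cP}$, where $m=32d$.
\end{corollary}

For $G=\Sym_k$ and fixed $d$ this is polynomial in $k$ if $\cP$ consists of
boundedly many symmetric polynomials and boundedly many families
$P_1,\ldots,P_k$ with $gP_i=P_{g(i)}$. Emptiness for such equivariant systems was
studied in \cite{RS}.

For varieties of fixed degree, Corollary \ref{cor:young} gives $k^{O(d)}$ for one
block, as does \eqref{eqn:BR}. A different method gives a small explicit
exponent.

\begin{theorem}\label{thm:fixed}
In Theorem \ref{thm:sa} let $G=\Sym_k$ and $d\leq k$, and put
$r=\lfloor d/2\rfloor$. The non-zero numbers $\chi(\RR(\sigma))$ can be listed
with complexity $k^{2r}(sd)^{O(d)}$, and the non-zero numbers
$\chi_G(\RR(\sigma))$ with complexity $k^{r-1}(sd)^{O(d)}$. Only the coefficients
of monomials in $X_1,\ldots,X_d$ are read.
\end{theorem}

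Finally, for $d$ proportional to $k$, Corollary \ref{cor:young} is optimal up to
the constant in the exponent, even if the input is encoded succinctly.

\begin{proposition}\label{prop:ETH}
Assume the exponential time hypothesis. There is $c>0$ with the following
property, for every integer $h\geq1$. No Turing machine computes
$\chi(\ZZ(P,\mathbb{R}^k))$, or $\chi_{\Sym_k}(\ZZ(P,\mathbb{R}^k))$, in time
$\binom{k+d}{d}^cL^{O(1)}$ for all symmetric $P$ of degree $d=2^{h+1}k$ written
with $L$ bits as integer polynomials in the power sums.
\end{proposition}

We have no matching lower bound for varieties when $d$ is fixed, and we do not
claim that the exponents in Theorem \ref{thm:fixed} are optimal.

\subsection{Outline of the main techniques}

As in \cite{BR17}, we count orbits of critical points of an invariant Morse
function. There the critical points are found by solving a system on each
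subspace of points with a given pattern of equal coordinates. We follow them
instead along a deformation whose critical points at time zero form the grid
$[4d-1]^k$. One power series for each orbit of the grid suffices, because
symmetric functions of invariants of these series are polynomials of low degree.
Following one path per orbit is an idea from numerical continuation \cite{VC},
and deformations by power series are a standard tool of symbolic solving
\cite{HKPSW}.

Three further points need attention. First, we know the critical points only
through invariants. We recognize the real ones by testing whether
$\prod_i(T-x_i)$ has only real roots, which works for every permutation group.
Second, a critical orbit contributes to $\chi_G$ only if its stabilizer preserves
the orientation of the negative eigenspace of the Hessian (see \cite{Hepworth},
and \cite{BR17} for products of symmetric groups). We detect this in the
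coinvariants of an exterior power, whose dimension is again bounded by a number
of orbits. Third, we handle inequalities by the quadratic penalty familiar from
optimization. This avoids the products of input polynomials used in
\cite{BPR05,BR17}, and keeps the degree $O(d)$.

In \S\ref{sec:prelim} we collect facts about the Euler-Poincar\'e characteristic.
In \S\ref{sec:deformation} we define the deformation and state the formulas on
which the algorithms rest. The algorithms and the proofs of the main theorems are
in \S\ref{sec:algorithms}. Two proofs are deferred to \S\ref{sec:appendix}.

\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{Real closed extensions and transfer}
We write $\R\la\eps\ra$ for the real closed field of algebraic Puiseux series in
a positive infinitesimal $\eps$, and $\R\la\eps_1,\eps_2\ra$ for
$\R\la\eps_1\ra\la\eps_2\ra$. On elements bounded over $\R$, the map $\lim$ sets
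$\eps$ to $0$. Extending a semi-algebraic set to a larger real closed field does
not change $\chi$. In a semi-algebraic family, the locus where $\chi$ takes a
given value is defined by a formula that does not depend on the field. So
identities for $\chi$ proved over $\mathbb{R}$ transfer to every real closed
field. See \cite{BPRbook,Dries}.

\subsection{Additivity properties}
The function $\chi$ is additive on disjoint unions and invariant under
semi-algebraic bijections. On closed and bounded sets it is the alternating sum
of the Betti numbers. For a semi-algebraic map $f\colon Z\to Y$ we have the
Fubini formula
\begin{equation}\label{eqn:fubini}
\chi(Z)=\sum_{j\in\Z}j\,\chi\bigl(\{y\in Y\mid\chi(f^{-1}(y))=j\}\bigr),
\end{equation}
where the sets on the right are semi-algebraic and almost all empty
\cite[Chapter 4, \S2]{Dries}. Let $S^g$ be the set of points of $S$ fixed by $g$.
Every fiber of the map $\{(x,g)\in S\times G\mid gx=x\}\to S/G$ has $|G|$
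elements, so
\begin{equation}\label{eqn:burnside}
\chi_G(S)=\frac1{|G|}\sum_{g\in G}\chi(S^g).
\end{equation}

\begin{lemma}\label{lem:thicken}
Let $f\geq0$ be a semi-algebraic function on $Y$. For all small $\eps>0$ and all
large $\Omega$,
\[
\chi(\{f\leq\eps\})=\chi(\{f=0\}),\qquad\chi(\{f<\Omega\})=\chi(Y).
\]
If $Y$ and $f$ are $G$-invariant, the same holds for $\chi_G$.
\end{lemma}

\begin{proof}
The function $u\mapsto\chi(f^{-1}(u))$ is constant on $(0,\eps]$ and on
$[\Omega,\infty)$, and both intervals have $\chi=0$. Apply \eqref{eqn:fubini},
and then \eqref{eqn:burnside}.
\end{proof}

\section{Equivariant deformation}\label{sec:deformation}

In this section $G$ permutes variables $X_1,\ldots,X_n$. We will have $n=k$,
except in Algorithm \ref{alg:regular}, where some variables fixed by $G$ are
added.

\begin{notation}\label{not:def}
Fix even integers $e_1,\ldots,e_n\geq2$, constant on the orbits of $G$ on $[n]$.
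Let $\gamma_e\in\Q[T]$ be the polynomial with derivative $\prod_{a=1}^{e-1}(T-a)$
and minimum $0$. Put
\[
\Gamma=\sum_{i=1}^n\gamma_{e_i}(X_i),\qquad\cA=[e_1-1]\times\cdots\times[e_n-1].
\]
Give $X_i$ the weight $1/e_i$. We call $F\in\D[X_1,\ldots,X_n]$
\emph{admissible} if it is $G$-invariant and non-negative on $\R^n$, and all its
monomials have weight at most $1/2$. For such $F$ put
\[
\Def(F)=\Gamma+tF.
\]
Let $\R'=\R\la1/\Theta,1/t\ra$, and let $\C'$ be its algebraic closure. A
\emph{critical point} is a zero in $\C'^n$ of the gradient of $\Def(F)$ with
respect to $X$. The Hessian matrix of $\Def(F)$ at $x$ is $\Hess(x)$. A critical
point $x$ is \emph{low} if $x\in\R'^n$ and $\Def(F)(x)<\Theta$.
\end{notation}

\subsection{Properties of $\Def(F)$}
Let $F$ be admissible, and let $\K$ be the fraction field of $\D$.

\begin{proposition}\label{prop:branches}
For each $a\in\cA$ there is a unique $x_a\in\K[[t]]^n$ with $x_a(0)=a$ and
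$\nabla\Def(F)(x_a)=0$. Moreover:
\begin{enumerate}
\item The $x_a$ are all the zeros of $\nabla\Def(F)$ over an algebraic closure of
$\K((t))$. They satisfy $x_{ga}=gx_a$ and $\det\Hess(x_a)\neq0$.
\item Their coordinates are integral over $\K[t]$, and generate a Galois
extension $E$ of $\K(t)$.
\item If $|\cdot|$ is an absolute value on $E$ that is trivial on $\K$ and has
$|t|>1$, then all these coordinates have absolute value at most $|t|$.
\end{enumerate}
\end{proposition}

\begin{proof}
The points of $\cA$ are non-degenerate critical points of $\Gamma$. Hensel's
lemma gives existence and uniqueness, and hence equivariance. The series
$\det\Hess(x_a)$ has a non-zero constant term.

The derivative $\partial_i\Def(F)$ is $X_i^{e_i-1}$ plus terms of smaller weight.
So $\K[t][X]/(\nabla\Def(F))$ is spanned over $\K[t]$ by the $|\cA|$ monomials
whose degree in each $X_i$ is less than $e_i-1$. Hence there are no other zeros,
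and (1) and (2) follow.

For (3), let $x=x_a$, and suppose that $\mu=\max_j|x_j|^{e_j}$ exceeds $1$ and is
attained at $i$. The absolute value is non-archimedean, so
\[
\mu=|x_i\gamma'_{e_i}(x_i)|=|t|\,|x_i\partial_iF(x)|\leq|t|\,\mu^{1/2}.
\]
Thus $\mu\leq|t|^2$, which gives (3) because every $e_j\geq2$.
\end{proof}

We fix a $\K(t)$-embedding of $E$ into $\C'$. It identifies the $x_a$ with the
critical points, compatibly with the action of $G$.

\begin{proposition}\label{prop:limits}
\begin{enumerate}
\item Let $f$ be a polynomial map over $\R$ taking finitely many values on
$\ZZ(F,\R^n)$. Each of these values is $\lim f(x)$ for some low critical point
$x\in\R\la1/t\ra^n$ that is bounded over $\R$.
\item A low critical point exists if and only if $\ZZ(F,\R^n)\neq\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v=f(z)$ with $F(z)=0$. Choose $\eta>0$ in $\R$ smaller than the distance
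from $v$ to every other value. Since the sublevel sets of $\Gamma$ are bounded,
$\Def(F)$ attains its minimum on $\{\|f-v\|\leq\eta\}\subset\R\la1/t\ra^n$, say
at $x$. Then $\Gamma(x)+tF(x)\leq\Gamma(z)$. So $x$ is bounded over $\R$ and
$F(\lim x)=0$, which forces $f(\lim x)=v$. Therefore $\|f(x)-v\|<\eta$, and $x$
is a low critical point. This proves (1).

Taking $f$ constant gives one half of (2). Conversely, a low critical point $x$
has $\Gamma(x)<\Theta$ and $F(x)<\Theta/t$. Its limit is a zero of $F$ over
$\R\la1/\Theta\ra$, so $F$ has a zero over $\R$.
\end{proof}

\begin{corollary}\label{cor:rho}
In the situation of Theorem \ref{thm:sa}, $2^\rho\leq N_G(8d)$.
\end{corollary}

\begin{proof}
Suppose that $P_1,\ldots,P_\rho$ are algebraically independent. The map
$f=(P_1,\ldots,P_\rho)$ is a submersion at some point, so its image contains a
box $\prod_i[u_i,v_i]$ with $u_i<v_i$. The polynomial
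$F=\sum_i(P_i-u_i)^2(P_i-v_i)^2$ is admissible for $\D=\R$ and $e_i=8d$, and $f$
takes $2^\rho$ values on its zero set. By Proposition \ref{prop:limits} there are
at least $2^\rho$ orbits of critical points. By Proposition \ref{prop:branches}
there are exactly $N_G(8d-1)$.
\end{proof}

We now attach to the critical points a polynomial whose degree is governed by
the number of their orbits.

\begin{notation}\label{not:chow}
For an $n\times n$ matrix $A$, let $A^{[q]}$ be the operator on $\Lambda^q\C'^n$
given by
\[
A^{[q]}(v_1\wedge\cdots\wedge v_q)
=\sum_{i=1}^qv_1\wedge\cdots\wedge Av_i\wedge\cdots\wedge v_q.
\]
Let $x$ be a critical point with stabilizer $G_x$. The operators
$(\Hess(x)^j)^{[q]}$, $1\leq j\leq q$, commute with each other and with $G_x$.
They therefore act on the space of coinvariants $W_q(x)=(\Lambda^q\C'^n)_{G_x}$.

Let $f=(f_1,\ldots,f_m)$ be a tuple of $G$-invariant polynomials in $\K[t,X]$,
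and let $h\geq1$ be an integer. We define a multiset
$\cM_{h,q}\subset\C'^{m+q}$. It contains the point $(f(x),\pi)$ for each orbit
$Gx$ of critical points with $|G_x|=h$, and each joint eigenvalue
$\pi=(\pi_1,\ldots,\pi_q)$ of these operators on $W_q(x)$, counted with algebraic
multiplicity. In particular, $\cM_{h,0}$ has one point for each such orbit. Put
\[
\Ch_{h,q}(T,u)=\prod_{z\in\cM_{h,q}}(T-u\cdot z).
\]
\end{notation}

\begin{proposition}\label{prop:chow}
Suppose that the $f_l$ and the entries of $\Hess^j$, $j\leq q$, have total degree
at most $\delta$ in $(t,X)$. Then the coefficients of $\Ch_{h,q}$ belong to
$\K[t]$ and have degree at most $\delta\,|\cM_{h,q}|$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{eqn:chow}
\Ch_{h,q}=\prod_a\det\Bigl(T-\sum_{l=1}^mu_lf_l(x_a)
-\sum_{j=1}^qu_{m+j}(\Hess(x_a)^j)^{[q]}\ \Big|\ W_q(x_a)\Bigr),
\end{equation}
where $a$ runs over representatives of the orbits in $\cA$ with $|G_a|=h$. Each
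factor depends only on the orbit, because $\Hess(gx)=g\Hess(x)g^{-1}$. The space
$W_q(x)$ is defined over $\Q$ and depends only on $G_x$. In a rational basis, the
entries of the matrices in \eqref{eqn:chow} are polynomials over $\K[T,u]$ of
degree at most $\delta$ in $(t,x_a)$.

An automorphism of $E$ over $\K(t)$ permutes the critical points and commutes
with $G$. It therefore preserves stabilizers, and permutes the factors of
\eqref{eqn:chow}. Hence the coefficients lie in $\K(t)$. By Proposition
\ref{prop:branches} they are integral over $\K[t]$, so they lie in $\K[t]$, and
their absolute values are at most $|t|^{\delta|\cM_{h,q}|}$.
\end{proof}

\subsection{Formulas for the Euler-Poincar\'e characteristic}
Here $n=k$ and $e_i=4d$ for all $i$.

\begin{notation}\label{not:counts}
For a critical point $x\in\R'^k$, let $L^-(x)$ be the sum of the eigenspaces of
$\Hess(x)$ with negative eigenvalues, and let $\ind(x)=\dim L^-(x)$. Put $o(x)=1$
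if every element of $G_x$ has determinant $1$ on $L^-(x)$, and $o(x)=0$
otherwise.

Let $\cQ$ be a finite indexed family of $G$-invariant polynomials over $\D$ of
degree at most $d$. For $J\subset\cQ$ the polynomial $F_J=\sum_{Q\in J}Q^2$ is
admissible. For $\nu\subset\cQ$, consider the low critical points $x$ of
$\Def(F_J)$ with $\{Q\in\cQ\mid Q(x)<0\}=\nu$. Summing over these points, and
over their orbits, put
\[
c(J,\nu)=\sum_x(-1)^{\ind(x)},\qquad c_G(J,\nu)=\sum_{Gx}(-1)^{\ind(x)}o(x).
\]
\end{notation}

\begin{theorem}\label{thm:morse}
Suppose that no member of $\cQ$ vanishes at a point of $\cA$. Let $I\subset\cQ$
be such that $S_I=\{x\in\R^k\mid Q(x)\geq0\text{ for all }Q\in I\}$ is bounded.
Then
\[
\chi(S_I)=\sum_{\nu\subset\cQ}c(I\cap\nu,\nu),\qquad
\chi_G(S_I)=\sum_{\nu\subset\cQ}c_G(I\cap\nu,\nu).
\]
\end{theorem}

\begin{proof}
See \S\ref{sec:appendix}.
\end{proof}

\begin{example}
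Let $k=2$ and $G=\Sym_2$, and let $S_I$ be a large disk about the origin, defined
by one quadratic inequality. Only the points of $\cA$ contribute. The polynomial
$\gamma_{4d}$ has $2d$ local minima and $2d-1$ local maxima, so
$\chi=(2d-(2d-1))^2=1$. The points of index $2$ on the diagonal have $o(x)=0$,
and $\chi_G=\binom{2d+1}{2}-2d(2d-1)+\binom{2d-1}{2}=1$.
\end{example}

To treat sign conditions we enlarge the ground field.

\begin{notation}\label{not:Q}
Let $\cP$ be as in Theorem \ref{thm:sa}. Put $\D_1=\D[\Omega,\eps]$,
$\R_1=\R\la1/\Omega,\eps\ra$ and $P_0=\Omega-\sum_iX_i^2$. Given positive
integers $b_j^\pm$, let $\cQ$ be the family of the $2s+2$ polynomials
\[
Q_j^\pm=\pm P_j+b_j^\pm\eps,\qquad0\leq j\leq s.
\]
For a sign condition $\sigma$ on $\cP$, let $B(\sigma)\subset\cQ$ consist of
$Q_0^-$, the $Q_j^-$ with $\sigma(P_j)=1$, and the $Q_j^+$ with $\sigma(P_j)=-1$.
We use Notation \ref{not:counts} with $(\D_1,\R_1)$ in place of $(\D,\R)$.
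\end{notation}

\begin{corollary}\label{cor:sign}
Let $\cJ=\{J\subset\cQ\mid\ZZ(J,\R_1^k)\neq\emptyset\}$. For every sign condition
$\sigma$,
\begin{equation}\label{eqn:sign}
\chi(\RR(\sigma))=\sum_{J\in\cJ}(-1)^{|J\cap B(\sigma)|}\,c(J,J\cup B(\sigma)),
\end{equation}
and the same formula holds for $\chi_G$ and $c_G$.
\end{corollary}

\begin{proof}
The argument is the same for $\chi$ and $\chi_G$. Write $B=B(\sigma)$ and
$A=\cQ\setminus B$, and let a bar indicate that $\eps$ is set to $0$. By Lemma
\ref{lem:thicken} we may intersect $\RR(\sigma)$ with $\{P_0>0\}$. The
intersection is defined by $\bar Q\geq0$ for $Q\in A$ and $\bar Q<0$ for
$Q\in B$. By inclusion and exclusion,
\[
\chi(\RR(\sigma))=\sum_{B'\subset B}(-1)^{|B'|}\chi(\bar S_{A\cup B'}).
\]
Apply Lemma \ref{lem:thicken} to the maximum of $0$ and the functions
$\mp P_j/b_j^\pm$ with $Q_j^\pm\in A\cup B'$. It shows that the bars can be
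removed. The sets $S_{A\cup B'}$ are bounded, because $Q_0^+\in A$. No member of
$\cQ$ vanishes on $\cA$, because $\eps$ is transcendental over
$\R\la1/\Omega\ra$. So Theorem \ref{thm:morse} gives
\[
\chi(\RR(\sigma))=\sum_\nu\sum_{B'\subset B}(-1)^{|B'|}
c\bigl((A\cup B')\cap\nu,\nu\bigr).
\]
If $B\not\subset\nu$, the terms of the inner sum cancel in pairs. The pairs
$(\nu,B')$ with $B'\subset B\subset\nu$ correspond bijectively to the subsets
$J=(A\cup B')\cap\nu$ of $\cQ$, with $\nu=J\cup B$ and $B'=J\cap B$. Finally,
only the sets $J\in\cJ$ contribute, by Proposition \ref{prop:limits}(2).
\end{proof}

\section{Algorithms and the proofs of the main theorems}\label{sec:algorithms}

Throughout this section $N=N_G(8d)$. Note that $k$, $d$ and $\binom{k+2d}{k}$ are
all at most $N$.

\subsection{Algorithmic Preliminaries}\label{subsec:alg-prelim}
The following tasks have polynomial complexity over an ordered domain, and
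polynomial bit complexity over $\Z$ \cite[Chapters 8--10]{BPRbook}: computing
characteristic polynomials and subresultants, counting the roots of a univariate
polynomial in an interval, and determining the signs of given univariate
polynomials at the real roots of another one. This remains true when the
coefficients are polynomials in $\Omega,\eps,\Theta,t$ of polynomially bounded
degree. Orders, orbits of points with transversals, and stabilizers of points in
permutation groups can also be computed in polynomial time \cite{Seress}.

The next lemma is a form of the method of Schmalz \cite{Schmalz}.

\begin{lemma}\label{lem:orbits}
Let $m\geq2$. With complexity $N_G(m)^{O(1)}$ one can compute representatives of
the orbits of $G$ on $[m]^k$, and generators of their stabilizers. Within the
same bound one can find, for a given word, an element of $G$ that carries it to
its representative.
\end{lemma}

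\begin{proof}
Call a position of a word \emph{occupied} if its letter is not $1$. We use
induction on the number $j$ of occupied positions, the case $j=0$ being trivial.
Consider a pair $(w,i)$, where $w$ has $j+1$ occupied positions and $i$ is one of
them. Reset the $i$-th letter to $1$, and carry the resulting word to its
representative $a$. Then use $G_a$ to move the image of $i$ to the least point of
its $G_a$-orbit. The same group element carries $(w,i)$ to a \emph{normal form},
which depends only on the orbit of $(w,i)$. There are at most $kmN_G(m)$ normal
forms, and we can list them.

For each normal form $(w,i)$, compute the normal forms of the pairs $(w,i')$ with
$i'$ occupied. Take the word in the lexicographically least of them as the
representative of $w$, and store the element that carries $w$ there. The group
$G_w$ is generated by the stabilizer of $i$ in $G_a$ together with the elements
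just found that carry some $(w,i')$ to $(w,i)$. We reduce these to at most $k^2$
generators.

To carry an arbitrary word to its representative, mark one occupied position,
pass to the normal form, and look up the stored element. This needs only one
query with $j$ occupied positions, so the costs of the levels add up.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $F$ be admissible over $\D_1$, of degree at most $2$ in $\Omega,\eps$. Let
$L$ be the number of monomials in $X$ that divide a monomial of $F$. Then $x_a$
can be computed modulo $t^\ell$ with complexity $(\ell nL\max_ie_i)^{O(1)}$. Its
coefficients have degree $O(\ell)$ in $\Omega,\eps$. If $\D=\Z$ and $F$ has
coefficients of $\tau$ bits, they have bit size $(\tau\ell nL\max_ie_i)^{O(1)}$.
\end{lemma}

\begin{proof}
Put $x_a=a+y$, and divide the $i$-th equation by the non-zero integer
$\gamma''_{e_i}(a_i)$. The system becomes $y=tU(y)+V(y)$, where $V$ has no terms
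of degree less than $2$. Each iteration of this equation, starting from $y=0$,
gains one power of $t$. The coefficient of $t^j$ is a sum indexed by plane rooted
trees whose vertices are labelled by terms of $U$ or $V$, and each tree
contributes the product of the coefficients of its labels. Exactly $j$ vertices
carry a term of $U$, and the others have at least two children. So there are
fewer than $2j$ vertices, which gives the bounds on degrees and bit sizes.
\end{proof}

\subsection{Computing the generalized Euler-Poincar\'e characteristic of
invariant real algebraic sets}

\begin{algo}[Signed count of critical points]\label{alg:count}\

\field{Input} A subgroup $G\subset\Sym_k$, a family $\cQ$ as in Notation
\ref{not:Q} or a part of it, and $J\subset\cQ$.

\field{Output} Whether $\ZZ(J,\R_1^k)$ is empty, and the non-zero numbers among
$c(J,\nu)$ and $c_G(J,\nu)$, $\nu\subset\cQ$.

\field{Procedure}
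\begin{enumerate}
\item Using Lemma \ref{lem:orbits}, compute representatives $a$ of the orbits of
$G$ on $\cA=[4d-1]^k$. For each $a$, do the same for $G_a$ acting on the subsets
of $[k]$.

\item Let $p_j=\sum_iX_i^j$. Let the tuple $f$ consist of $p_1,\ldots,p_k$, the
polynomial $\Def(F_J)$, the members of $\cQ$, and the coefficients of the
characteristic polynomials of $\Hess$ and of the matrix
$H=(p_{i+j})_{0\leq i,j<k}$. Set all counters to zero. Carry out Steps 3--5 for
each value $h$ of $|G_a|$ and each $q$ with $0\leq q\leq k$.

\item Let $m'=m+q$, where $m$ is the length of $f$. For
$u=(1,w,\ldots,w^{m'-1})$ and $w=0,\ldots,m'N^2$, compute $\Ch_{h,q}(T,u)$ from
\eqref{eqn:chow}, using truncated series $x_a$. Keep a value of $u$ for which the
number of distinct roots is largest. At this $u$, compute the partial derivatives
$\partial_{u_l}\Ch_{h,q}$ by interpolation in $u_l$.

\item For each root $\theta\in\R'$ of $\Ch_{h,q}(T,u)$, find its multiplicity
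$\mu$, and let $z$ be the point with coordinates
\begin{equation}\label{eqn:rur}
z_l=-\frac{\partial_T^{\mu-1}\partial_{u_l}\Ch_{h,q}(\theta,u)}
{\partial_T^{\mu}\Ch_{h,q}(\theta,u)}.
\end{equation}
Write $z=(f(x),\pi)$. Discard $z$ unless $H(x)$ is positive semi-definite and
$\Def(F_J)(x)<\Theta$. Otherwise read off $\ind(x)$ and
$\nu=\{Q\in\cQ\mid Q(x)<0\}$.

\item For each point $z$ that is kept, do the following. If $q=0$, add
$(-1)^{\ind(x)}\mu|G|/h$ to $c(J,\nu)$. If $q=\ind(x)$, and the monic polynomial
of degree $q$ whose roots have power sums $\pi_1,\ldots,\pi_q$ has only positive
coefficients, add $(-1)^q\mu$ to $c_G(J,\nu)$.

\item Output the non-zero counters. Report that $\ZZ(J,\R_1^k)$ is empty if and
only if no point was kept.
\end{enumerate}
\end{algo}

\head{Proof of correctness}
The space $W_q(x_a)$ has a basis consisting of the classes of the wedge products
of standard basis vectors indexed by certain $q$-element subsets of $[k]$. One
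takes a subset from each $G_a$-orbit, and omits it if its stabilizer induces an
odd permutation on it. Hence
\begin{equation}\label{eqn:size}
|\cM_{h,q}|\leq\sum_aN_{G_a}(2)=N_G(8d-2)\leq N.
\end{equation}
Two distinct points of $\cM_{h,q}$ have the same value of $u\cdot z$ for fewer
than $m'$ values of $w$. So the vector $u$ kept in Step 3 separates the distinct
points. If $z$ has multiplicity $\mu$, then $\Ch_{h,q}$ is $(T-u\cdot z)^\mu$
times a factor that does not vanish at $(\theta,u)$, where $\theta=u\cdot z$.
Differentiating gives the classical formula \eqref{eqn:rur} (compare
\cite[Chapter 12]{BPRbook}). Thus Step 4 visits exactly the points of $\cM_{h,q}$
with coordinates in $\R'$.

A real critical point gives only real points of $\cM_{h,q}$, because its Hessian
is symmetric. Conversely, suppose that $f(x)$ is real. Then $\prod_i(T-x_i)$ has
real coefficients, and by Hermite's theorem \cite[Chapter 4]{BPRbook} the point
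$x$ is real if and only if $H(x)$ is positive semi-definite. By Descartes' rule,
this condition and the index are determined by the signs of the coordinates of
$f(x)$. So the points kept are those that come from low critical points. For
$q=0$ each orbit occurs once, and it has $|G|/h$ elements. This gives $c(J,\nu)$.
Proposition \ref{prop:limits}(2) justifies the emptiness test.

Now let $x$ be real and $q=\ind(x)$, and let $\lambda_1,\ldots,\lambda_k$ be the
eigenvalues of $\Hess(x)$. The joint eigenvalues on $\Lambda^q\C'^k$ are given by
$\pi_j=\sum_{i\in I}\lambda_i^j$, where $I\subset[k]$ has $q$ elements. The
polynomial in Step 5 is $\prod_{i\in I}(T-\lambda_i)$. Its coefficients are
positive exactly when $\lambda_i<0$ for all $i\in I$. The corresponding joint
eigenspace is the line spanned by $\Lambda^qL^-(x)$, on which $G_x$ acts by the
determinant. All joint eigenspaces are stable under $G_x$, so this eigenvalue has
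multiplicity $o(x)$ in $W_q(x)$. This gives $c_G(J,\nu)$.

\head{Complexity analysis}
Step 1 costs $N^{O(1)}$, by \eqref{eqn:size}. In Proposition \ref{prop:chow} we
can take $\delta=O(k^2+kd)$. So it suffices to know the at most $N$ series $x_a$
modulo $t^{\delta N+1}$, and Lemma \ref{lem:lift} provides them at cost
$N^{O(1)}$. The characteristic polynomials in Step 2 are never expanded in $X$;
we evaluate them directly on the truncated series. The operator
$(\Hess(x_a)^j)^{[q]}$ sends a standard wedge product to a combination of at most
$k^2$ such products, and Lemma \ref{lem:orbits} rewrites each of these in the
basis of $W_q(x_a)$. What remains is linear algebra and univariate sign
determination on data of size $(sN)^{O(1)}$. The total complexity is
$(sN)^{O(1)}$. For $\D=\Z$ the bit complexity is polynomial in $s$, $N$ and the
bit size of $\cQ$.

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
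Take $\cP=\{P\}$ and $b_j^\pm=1$ in Notation \ref{not:Q}. Apply Algorithm
\ref{alg:count} to the $16$ subsets of $\cQ$, and evaluate \eqref{eqn:sign} for
$\sigma(P)=0$.
\end{proof}

\subsection{Computing the generalized Euler-Poincar\'e characteristic of
invariant semi-algebraic sets}

When $s$ is large we must choose the integers $b_j^\pm$ so that $\cJ$ is small.
Call a family of polynomials \emph{regular} if, at each point of $\R_1^k$, the
members that vanish there have linearly independent gradients.

\begin{algo}[Regular perturbation]\label{alg:regular}\

\field{Input} $G$ and $\cP$ as in Theorem \ref{thm:sa}.

\field{Output} Integers $b_j^\pm$ for which $\cQ$ is regular, and the set $\cJ$
of Corollary \ref{cor:sign}.

\field{Procedure}
Start with $\cQ=\emptyset$ and $\cJ=\{\emptyset\}$. For each of the $2s+2$
polynomials $P=\pm P_j$ in turn, do the following.
\begin{enumerate}
\item For each $J\in\cJ$, introduce variables $Y=(Y_0,(Y_Q)_{Q\in J})$ fixed by
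$G$, and put
\[
F=F_J+\Bigl\|Y_0\nabla P+\sum_{Q\in J}Y_Q\nabla Q\Bigr\|^2+(\|Y\|^2-1)^2.
\]
In Notation \ref{not:def}, use the exponent $8d$ for the variables $X$ and the
exponent $8$ for the variables $Y$. Compute $\prod(T-P(x))$, where the product is
over the orbits of critical points $(x,y)$ of $\Def(F)$. Let $\Delta_J(T)$ be its
leading coefficient with respect to $t$.

\item Let $M=1+\sum_J\deg\Delta_J$. For each $J$, find by bisection the roots of
$\Delta_J(-\eps T)$ that belong to $[M]$. Choose $b\in[M]$ different from all of
them, and add $P+b\eps$ to $\cQ$.

\item For each $J\in\cJ$, use Algorithm \ref{alg:count} to test whether
$J\cup\{P+b\eps\}$ has a common zero. If so, add this set to $\cJ$.
\end{enumerate}
\end{algo}

\head{Proof of correctness}
Suppose that $\cQ$ is regular before $P$ is treated. The polynomial $F$ is
invariant, because $G$ acts orthogonally. Its three summands have weights at most
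$1/4$, $1/2$ and $1/2$, so it is admissible. The product in Step 1 is
$\prod_h\Ch_{h,0}(T,1)$ for $f=(P)$. By Proposition \ref{prop:chow} it is a
polynomial in $t$, and so $\Delta_J$ is a well defined non-zero polynomial.

By regularity, $\ZZ(J,\R_1^k)$ is a manifold, and the zeros of $F$ project onto
the critical points of $P$ on it. By the semi-algebraic Sard theorem
\cite[Chapter 5]{BPRbook}, $P$ takes finitely many values there. By Proposition
\ref{prop:limits}(1), each such value $v$ is the limit of a root of the product
in Step 1. Dividing the product by the highest power of $t$ and passing to the
limit, we get $\Delta_J(v)=0$. Hence $-b\eps$ is a regular value of $P$ on every
$\ZZ(J,\R_1^k)$, and the enlarged family is regular.

\head{Complexity analysis}
The Jacobian matrix of $P_0,\ldots,P_s$ has rank at most $\rho+1$ everywhere. So
$|J|\leq\rho+1$ for $J\in\cJ$. Moreover, $Q_j^+$ and $Q_j^-$ have no common zero.
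By Corollary \ref{cor:rho}, and since $\rho\leq s$,
\begin{equation}\label{eqn:J}
|\cJ|\leq2^{\rho+1}\sum_{j\leq\rho+1}\binom{s+1}{j}
\leq2N\binom{s+\rho+2}{\rho+1}=O(sN)\binom{s+\rho}{\rho}.
\end{equation}
The product in Step 1 has at most $7^{\rho+2}N=N^{O(1)}$ factors. It is computed
from truncated series at cost $N^{O(1)}$, by Proposition \ref{prop:chow} and
Lemmas \ref{lem:orbits} and \ref{lem:lift}. We have $\log M=O(s+\log N)$, which
also bounds the bit size of $b$. So Steps 2 and 3 cost $(sN)^{O(1)}$ for each
$J$. The total complexity is $\binom{s+\rho}{\rho}(sN)^{O(1)}$.

\begin{proof}[Proof of Theorem \ref{thm:sa}]
Run Algorithm \ref{alg:regular}, and then Algorithm \ref{alg:count} for each
$J\in\cJ$. For each $J$, at most $N$ sets $\nu$ are returned. The pair $(J,\nu)$
occurs in \eqref{eqn:sign} only if $J\cup B(\sigma)=\nu$. This leaves at most
$2^{|J|}\leq2N$ possibilities for $B(\sigma)$, and $B(\sigma)$ determines
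$\sigma$. List these contributions, sort them by $\sigma$, and add them up. The
complexity bound follows from \eqref{eqn:J}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:young}]
For every integer $c\geq1$,
\[
\binom{n+cm}{n}=\prod_{j=1}^n\Bigl(1+\frac{cm}{j}\Bigr)\leq\binom{n+m}{n}^c.
\]
Hence $N_G(8d)=\prod_i\binom{k_i+8d-1}{k_i}\leq\beta^8$. An invariant of degree
at most $d$ is a polynomial in the first $\min(k_i,d)$ power sums of each block,
so $\rho\leq D'$. For the last assertion, note that
$\beta\leq\binom{k+d}{d}^\omega$ and $D'\leq\omega\min(k,d)$, and apply the
displayed inequality twice.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:permuted}]
The proof of Lemma \ref{lem:orbits}, with $\cP$ as the set of positions, lists
representatives $\sigma$ of the orbits of sign conditions and their stabilizers
$G_\sigma$. Fix $\sigma$. For each of the $n_\sigma$ polynomials $P$ with
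$\sigma(P)\neq0$, introduce two variables $Y_P,Y'_P$. Let $V$ be the zero set of
\[
\sum_{\sigma(P)=0}P^2+\sum_{\sigma(P)\neq0}
\bigl((Y_P+Y'_P)^2+(Y_PY'_PP+\sigma(P))^2\bigr).
\]
This polynomial has degree at most $4d$. It is invariant under
$\tilde G=\Sym_2^{n_\sigma}\rtimes G_\sigma$, where each factor $\Sym_2$
exchanges a pair $Y_P,Y'_P$. The projection $V\to\RR(\sigma)$ is onto, and its
fibers are free orbits of $\Sym_2^{n_\sigma}$. Therefore
\[
\chi(G\cdot\RR(\sigma))=2^{-n_\sigma}[G:G_\sigma]\,\chi(V),\qquad
\chi_G(G\cdot\RR(\sigma))=\chi_{\tilde G}(V).
\]
Now apply Theorem \ref{thm:algebraic}. The number $N_{\tilde G}(m)$ is at most
the number of orbits of $G_\sigma$ on $[m]^k\times[m^2]^{\cP}$. The sum of these
numbers over the representatives $\sigma$ is the number of orbits of $G$ on
$[m]^k\times[3m^2]^{\cP}$.
\end{proof}

\subsection{The exponent in fixed degree}

The next proof uses two known ideas of Euler integration: inversion by
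integrating over half-spaces \cite{Schapira}, and the fact that transforms of
this kind turn convolutions into products \cite{Lebovici}.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Write each $P\in\cP$ as $\tilde P(p_1,\ldots,p_d)$. The polynomial $\tilde P$ has
degree at most $d$, and linear algebra finds it from
$P(X_1,\ldots,X_d,0,\ldots,0)$ at cost $d^{O(d)}$. Let $T_\sigma\subset\R^d$ be
the realization of $\sigma$ by the polynomials $\tilde P$. Put $e=2r+2>d$ and
$p=(p_1,\ldots,p_d)$. For $\xi\in\R^d$, let
$\phi_\xi(z)=z^e+\sum_{l=1}^d\xi_lz^l$. Consider
\[
Z_\sigma=\Bigl\{(x,y,\xi)\in\R^k\times T_\sigma\times\R^d\ \Big|\
\sum_i\phi_\xi(x_i)\geq\xi\cdot y\Bigr\}.
\]
The inequality says that $p_e(x)+\xi\cdot(p(x)-y)\geq0$. So the fiber over
$(x,y)$ is $\R^d$ if $y=p(x)$. Otherwise it is a closed half-space, which has
$\chi=0$. Let $G$ act on $x$ alone. By \eqref{eqn:fubini},
$\chi(Z_\sigma^g)=(-1)^d\chi(\RR(\sigma)^g)$ for every $g\in G$.

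Next fix $(y,\xi)$. Let $z_0<\cdots<z_{2j}$ be the local extrema of $\phi_\xi$.
Then $j\leq r$, and the minima have even subscripts. Writing $\mathbf{1}[\cdot]$
for the truth value of a condition, we have for every $u\in\R$
\[
\chi(\{\phi_\xi\geq u\})=\sum_{l=0}^{2j}(-1)^{l+1}\mathbf{1}[\phi_\xi(z_l)\geq u].
\]
Indeed, in a component of $\{\phi_\xi\geq u\}$, the number of maxima minus the
number of minima is $1$, $0$ or $-1$, according as the component is bounded, a
half-line or the whole line. Let $g$ have cycles of lengths $w_1,\ldots,w_m$, so
that a point fixed by $g$ has one free coordinate for each cycle. Apply
\eqref{eqn:fubini} to one of these coordinates at a time. We find that the fiber
of $Z_\sigma^g$ over $(y,\xi)$ has characteristic
\[
\sum_{l_1,\ldots,l_m}(-1)^{(l_1+1)+\cdots+(l_m+1)}\,
\mathbf{1}\Bigl[\sum_iw_i\phi_\xi(z_{l_i})\geq\xi\cdot y\Bigr].
\]

For $j\leq r$ and $n=(n_0,\ldots,n_{2j})\in\Z_{\geq0}^{2j+1}$ with sum $k$, let
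$Y_{\sigma,n}$ be the set of $(y,\xi)\in T_\sigma\times\R^d$ such that $\phi_\xi$
has $2j+1$ local extrema and $\sum_ln_l\phi_\xi(z_l)\geq\xi\cdot y$. Put
$\kappa(n)=d+n_0+n_2+\cdots+n_{2j}$. Taking $g=1$ gives the first of the formulas
\begin{align*}
\chi(\RR(\sigma))&=\sum_n(-1)^{\kappa(n)}\binom{k}{n_0,\ldots,n_{2j}}
\chi(Y_{\sigma,n}),\\
\chi_G(\RR(\sigma))&=\sum_{n\,:\,n_0,n_2,\ldots,n_{2j}\leq1}
(-1)^{\kappa(n)}\chi(Y_{\sigma,n}).
\end{align*}
For the second we average over $g$, as in \eqref{eqn:burnside}. The coefficient
of $(-1)^d\chi(Y_{\sigma,n})$ is then the product, over even $l$, of the mean of
$(-1)^{\text{number of cycles}}$ over $\Sym_{n_l}$. This mean is $(-1)^{n_l}$ if
$n_l\leq1$, and $0$ otherwise. The two sums have at most $2^{O(d)}k^{2r}$ and
$2^{O(d)}k^{r-1}$ terms. The multinomial coefficients are obtained from a table
of factorials.

It remains to compute $\chi(Y_{\sigma,n})$ for one $n$ and all $\sigma$. Divide
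$Y_{\sigma,n}$ into $2^{O(d)}$ parts, according to the number of distinct real
roots of $\phi_\xi'$ and to which of them are extrema. On each part, adjoin these
roots in increasing order as new coordinates; this does not change $\chi$. The
number of real roots is determined by the signs of the subresultant coefficients
of $\phi_\xi'$ and $\phi_\xi''$. The type of each root is determined by the signs
of the derivatives of $\phi_\xi$ there. So each part is a union of realizations
of sign conditions on $s+O(d^2)$ polynomials of degree $O(d)$ in $O(d)$
variables, and these polynomials do not depend on $\sigma$. By \cite{BPR05}, the
generalized Euler-Poincar\'e characteristics of all realizable sign conditions on
$s'$ polynomials of degree $d'$ in $k'$ variables can be computed with complexity
$(s'd'k')^{O(k')}$. Here this is $(sd)^{O(d)}$.
\end{proof}

\section{Appendix}\label{sec:appendix}

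\begin{proof}[Proof of Theorem \ref{thm:morse}]
Put
\[
\psi=\sum_{Q\in I}\min(Q,0)^2,\qquad\Psi=\Gamma+t\psi,\qquad
S'=\{x\in\R'^k\mid\Psi(x)\leq\Theta\}.
\]
We first compare $S'$ with $S_I=\{\psi=0\}$. Since $S_I$ is bounded over $\R$, we
have $\Gamma<\Theta$ on its extension to $\R\la1/\Theta\ra$. Hence
$\Gamma<\Theta$ on $Y=\{\Gamma+\psi\leq\Theta\}$. The function
$f=\psi/(\Theta-\Gamma)$ on $Y$ has zero set $S_I$, and $S'=\{f\leq1/t\}$. By
Lemma \ref{lem:thicken}, $\chi(S')=\chi(S_I)$ and $\chi_G(S')=\chi_G(S_I)$.

The function $\Psi$ is of class $C^1$ and non-negative, and its sublevel sets are
bounded. Its value and gradient at $x$ are those of $\Def(F_J)$, where
$J=\{Q\in I\mid Q(x)<0\}$. No member $Q$ of $\cQ$ vanishes at a critical point
$x_a$ of any $\Def(F_J)$, because the series $Q(x_a)$ has constant term
$Q(a)\neq0$. So near each of its critical points, $\Psi$ coincides with
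$\Def(F_J)$. By Proposition \ref{prop:branches}, these critical points are
non-degenerate and finite in number. The critical values are algebraic over
$\K(t)$, and hence different from $\Theta$. Thus the critical points of $\Psi$ in
$S'$ are the points counted by the numbers $c(I\cap\nu,\nu)$, each exactly once.

Let $g\in G$. At a point fixed by $g$, the gradient of $\Psi$ is fixed by $g$,
and at a critical point fixed by $g$ the Hessian commutes with $g$. So the
critical points of the restriction of $\Psi$ to the fixed space of $g$ are the
critical points $x$ of $\Psi$ with $g\in G_x$. They are non-degenerate, of index
$\dim L^-(x)^g$. Morse theory gives
\begin{equation}\label{eqn:morse}
\chi(S'^{\,g})=\sum_{x\in S'\text{ critical},\ gx=x}(-1)^{\dim L^-(x)^g}.
\end{equation}
Over $\mathbb{R}$ the usual proof applies to a $C^1$ function that is smooth near
its critical points, since a partition of unity provides a smooth gradient-like
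vector field. Over $\R'$ the formula follows by transfer.

For $g=1$, \eqref{eqn:morse} is the first assertion. An element $g\in G_x$ acts
orthogonally on $L^-(x)$, so
\[
(-1)^{\dim L^-(x)^g}=(-1)^{\ind(x)}\det(g\mid L^-(x)).
\]
The mean of this determinant over $G_x$ is $o(x)$. Averaging \eqref{eqn:morse}
over $G$ and using \eqref{eqn:burnside} gives the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ETH}]
Combine the sparsification lemma \cite{IPZ} with the usual reduction from 3-SAT
to Subset Sum. Under the hypothesis, there is then $c_0>0$ such that Subset Sum,
for $n$ non-negative integers of $O(n)$ bits, cannot be solved in time
$O(2^{c_0n})$.

Take an instance with numbers $w_1,\ldots,w_n$ and target $v$. After padding with
zeros we may assume that $n=kh$, and we split $[n]$ into $k$ groups of size $h$.
Let $M=1+v+k\sum_jw_j$. For $i\in[k]$ and a subset $I$ of the $i$-th group, put
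\[
a_{i,I}=M(k+1)^i+\sum_{j\in I}w_j,\qquad v'=M\sum_{i=1}^k(k+1)^i+v.
\]
A list of $k$ of the numbers $a_{i,I}$ has sum $v'$ exactly when it has one entry
for each $i$ and the union of the sets $I$ solves the instance. The symmetric
polynomial
\[
P=\sum_{l=1}^k\prod_{i,I}(X_l-a_{i,I})^2+(p_1-v')^2
\]
has degree $d=2^{h+1}k$. For fixed $h$, its expression in the power sums can be
computed in time polynomial in $n$. Its zero set is finite, so both
characteristics are non-zero exactly when the instance is solvable. Finally,
\[
\binom{k+d}{d}\leq\bigl(3(2^{h+1}+1)\bigr)^k\leq2^{(h+3)k}\leq2^{4n},
\]
so we can take $c=c_0/5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Basu} S.~Basu, On bounding the Betti numbers and computing the Euler
characteristic of semi-algebraic sets, \emph{Discrete Comput. Geom.} 22 (1999),
1--18.

\bibitem{BPR05} S.~Basu, R.~Pollack and M.-F.~Roy, Computing the Euler-Poincar\'e
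characteristics of sign conditions, \emph{Comput. Complexity} 14 (2005), 53--71.

\bibitem{BPRbook} S.~Basu, R.~Pollack and M.-F.~Roy, \emph{Algorithms in real
algebraic geometry}, 2nd ed., Springer, 2006.

\bibitem{BR17} S.~Basu and C.~Riener, Efficient algorithms for computing the
Euler-Poincar\'e characteristic of symmetric semi-algebraic sets,
\emph{Contemp. Math.} 697 (2017); arXiv:1608.06828.

\bibitem{BR18} S.~Basu and C.~Riener, On the equivariant Betti numbers of
symmetric definable sets: vanishing, bounds and algorithms, \emph{Selecta Math.}
24 (2018); arXiv:1610.04946.

\bibitem{BR22} S.~Basu and C.~Riener, Vandermonde varieties, mirrored spaces, and
the cohomology of symmetric semi-algebraic sets, \emph{Found. Comput. Math.} 22
(2022); arXiv:1812.10994.

\bibitem{Dries} L.~van den Dries, \emph{Tame topology and o-minimal structures},
Cambridge University Press, 1998.

\bibitem{FLSSV} J.-C.~Faug\`ere, G.~Labahn, M.~Safey El Din, \'E.~Schost and
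T.~X.~Vu, Computing critical points for invariant algebraic systems,
\emph{J. Symbolic Comput.} 116 (2023).

\bibitem{HKPSW} J.~Heintz, T.~Krick, S.~Puddu, J.~Sabia and A.~Waissbein,
Deformation techniques for efficient polynomial equation solving,
\emph{J. Complexity} 16 (2000).

\bibitem{Hepworth} R.~Hepworth, Morse inequalities for orbifold cohomology,
\emph{Algebr. Geom. Topol.} 9 (2009).

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane, Which problems have strongly
exponential complexity?, \emph{J. Comput. System Sci.} 63 (2001).

\bibitem{LRSSV} G.~Labahn, C.~Riener, M.~Safey El Din, \'E.~Schost and T.~X.~Vu,
Faster real root decision algorithm for symmetric polynomials, \emph{Proc. ISSAC
2023}; arXiv:2306.03855.

\bibitem{Lebovici} V.~Lebovici, Hybrid transforms of constructible functions,
arXiv:2111.07829.

\bibitem{Riener} C.~Riener, On the degree and half-degree principle for symmetric
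polynomials, \emph{J. Pure Appl. Algebra} 216 (2012); arXiv:1001.4464.

\bibitem{RS} C.~Riener and M.~Safey El Din, Real root finding for equivariant
semi-algebraic systems, \emph{Proc. ISSAC 2018}; arXiv:1806.08121.

\bibitem{RV} C.~Riener and T.~X.~Vu, Symbolic computation with symmetric
polynomials in real algebraic geometry, arXiv:2507.23728.

\bibitem{Schapira} P.~Schapira, Tomography of constructible functions,
\emph{Lecture Notes in Comput. Sci.} 948, Springer, 1995.

\bibitem{Schmalz} B.~Schmalz, Verwendung von Untergruppenleitern zur Bestimmung
von Doppelnebenklassen, \emph{Bayreuth. Math. Schr.} 31 (1990).

\bibitem{SS} J.~T.~Schwartz and M.~Sharir, On the ``piano movers'' problem II,
\emph{Adv. in Appl. Math.} 4 (1983).

\bibitem{Seress} \'A.~Seress, \emph{Permutation group algorithms}, Cambridge
University Press, 2003.

\bibitem{Timofte} V.~Timofte, On the positivity of symmetric polynomial
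functions I, \emph{J. Math. Anal. Appl.} 284 (2003).

\bibitem{VC} J.~Verschelde and R.~Cools, Symmetric homotopy construction,
\emph{J. Comput. Appl. Math.} 50 (1994).

\end{thebibliography}

\end{document}
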